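\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{condition}[thm]{Condition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Prim}{{\mathcal P}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\yields}{\rightsquigarrow}

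\begin{document}
\title[Surface decompositions in Picard number at least two]
{Surface decompositions of manifolds of $K3^{[n]}$-type of Picard number at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective manifold of $K3^{[n]}$-type of Picard number at least $2$.
The lattice $H^2(X,\ZZ)$ is the orthogonal complement of a vector $v$ in the Mukai lattice.
Assume that the Mukai lattice contains a Hodge class of square $2$, whose pairing with $v$ is even.
We construct a generically finite correspondence between $X$ and a product of $n$ surfaces,
which matches the symplectic form with a sum of $2$-forms on the factors.
This proves for $X$ the surface decomposition conjecture of Voisin and the
Lagrangian covering conjecture of O'Grady.
The hypothesis holds, for example, if $\NS(X)$ is a primitive binary form of discriminant prime to $2n-2$.
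The manifold need not be a moduli space of sheaves on a surface.
The case of Picard number $1$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold $X$ is of {\em $K3^{[n]}$-type} if it is a deformation of the Hilbert scheme
of $n$ points on a $K3$ surface. We always take $n\geq 2$.
The space $H^{2,0}(X)$ is then spanned by a symplectic form $\sigma_X$, and $H^2(X,\ZZ)$ carries the
Beauville-Bogomolov-Fujiki form \cite{Be}. The following notion is due to Voisin \cite{Vo-triangle}.

\begin{defi}
A {\em surface decomposition} of a projective $X$ consists of smooth projective surfaces $B_1,\dots,B_n$
with holomorphic $2$-forms $\sigma_1,\dots,\sigma_n$, a smooth projective variety $\Gamma$,
and generically finite surjective morphisms
\[
p:\Gamma\rightarrow X,\qquad q:\Gamma\rightarrow B_1\times\cdots\times B_n,
\]
such that $p^*\sigma_X=q^*(\sigma_1+\cdots+\sigma_n)$.
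\end{defi}

Voisin conjectured that every projective hyper-K\"ahler manifold has a surface decomposition.
If $X$ has one and $C_i\subset B_i$ are general very ample curves, then the subvarieties
$p(q^{-1}(C_1\times\cdots\times C_n))$ are Lagrangian and sweep out $X$.
Her conjecture thus implies that of O'Grady, which states that every projective hyper-K\"ahler manifold
is covered by Lagrangian subvarieties (see \cite{Vo-Lefschetz}).

Let $\Lambda$ be the Mukai lattice, the even unimodular lattice of signature $(4,20)$.
We write $x^2$ for $(x,x)$.
Markman attached to $X$ a canonical $O(\Lambda)$-orbit of primitive embeddings
$H^2(X,\ZZ)\hookrightarrow\Lambda$ \cite[Sec. 9]{Ma-survey}. Choose one of them.
Its image is $v^\perp$, for a primitive vector $v$ with $v^2=2n-2$. Set
\[
N(X):=\{x\in\Lambda \ : \ (x,\sigma_X)=0\}.
\]
If $X$ is projective of Picard number $\rho$, then $N(X)$ has signature $(2,\rho-1)$ and
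contains $\ZZ v\oplus \NS(X)$ with finite index.

\begin{condition}
\label{cond}
There exists a vector $y\in N(X)$, such that $y^2=2$ and $(y,v)$ is even.
\end{condition}

\begin{thm}
\label{thm-main}
Let $X$ be a projective manifold of $K3^{[n]}$-type of Picard number at least $2$, which satisfies
Condition \ref{cond}. Then $X$ has a surface decomposition. In particular, $X$ is covered by Lagrangian subvarieties.
\end{thm}

The condition can often be read from the N\'eron-Severi lattice.

\begin{cor}
\label{cor-main}
Let $X$ be a projective manifold of $K3^{[n]}$-type of Picard number $\rho\geq 2$.
Then $X$ has a surface decomposition in each of the following cases.
\begin{enumerate}
\item
\label{cor-item-class}
$\NS(X)$ contains a class of square $2-(2n-2)k^2$, for some integer $k$.
\item
\label{cor-item-disc}
The discriminant group of $\langle 2n-2\rangle\oplus\NS(X)$ can be generated by $\rho-1$ elements.
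\end{enumerate}
\end{cor}

When $\rho=2$, the hypothesis of part (\ref{cor-item-disc}) says that the entries of the Gram matrix of
$\NS(X)$ have no common factor and its determinant is prime to $2n-2$.
The theorem and the corollary are proven in section \ref{sec-proof}.
We do not settle either conjecture in full. Our argument says nothing about manifolds of Picard number $1$,
or about those which violate Condition \ref{cond}.

The surface decompositions found in earlier work come from a geometric description of $X$.
Voisin constructed them for the varieties of lines on cubic fourfolds and for several other explicit
families \cite{Vo-triangle}. For moduli spaces of sheaves on a $K3$ surface they are supplied by the theory of
O'Grady's filtration on zero-cycles \cite{OG,Vo-filtration}, which was extended to twisted $K3$ surfaces
in \cite{CLZZ}. The manifold $X$ is birational to a moduli space of twisted sheaves precisely when $N(X)$ has
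a non-zero isotropic vector (see \cite[Sec. 4]{Hu-cubic}). This is automatic for $\rho\geq 4$,
but often fails for $\rho=2$ and $\rho=3$. Theorem \ref{thm-main} requires neither an isotropic vector nor a
projective model, and it places no bound on the dimension or the discriminant.

\begin{example}
Let $n=3$ and let $\NS(X)$ be $\ZZ^2$ with the quadratic form $-2(s^2+st-5t^2)$.
This form represents $-2$, so Corollary \ref{cor-main} applies. It does not represent $2$, as one sees modulo $3$.
Its non-zero values have odd $2$-adic valuation, while $v^2=4$. Hence, $N(X)$ is anisotropic.
\end{example}

We outline the proof. Every primitive vector $x\in N(X)$ of positive square determines a manifold $M_x$ of
$K3^{[n_x]}$-type, $n_x:=x^2/2+1$, with the same period as $X=M_v$.
If these were moduli spaces on a $K3$ surface, then extensions of stable objects would define Lagrangian subvarieties of
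$M_a\times M_b\times M_{a+b}$. We show in section \ref{sec-extensions} that for suitable $a$ and $b$
such subvarieties exist for every period. The fourfold $M_y$ contains a divisor ruled over a surface $B$.
We pass from $B^n$ to $X$ by composing these correspondences through auxiliary manifolds $M_u$ of large dimension.
The difficulty is to show that the composition dominates $X$, since the intersections involved may be empty or
excessive. We do this in cohomology. In section \ref{sec-positivity} we prove that certain matrix coefficients
of each correspondence are positive. In section \ref{sec-projections} we use the Torelli theorem to construct
Lagrangian cycles which discard all the other coefficients. This is where $\rho\geq 2$ is needed.
Section \ref{sec-additivity} enables us to remove the auxiliary factors.

Several ingredients have precedents. Correspondences given by extensions were studied by Markman \cite{Ma-BN},
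and O'Grady used them to compare moduli spaces with Hilbert schemes \cite{OG}.
The lattice point argument for the stability of extensions in section \ref{sec-extensions} is that of
Li, Lin, Pertusi, and Zhao \cite{LLPZ}. Deforming from a dense set of moduli spaces is a standard
technique \cite{AV,MM}. The cycles of section \ref{sec-projections} are Huybrechts' limits of graphs
\cite{Hu-basic}, and the analysis of their eigenvalues is close to that of Oguiso \cite{Og}.

\section{Lagrangian correspondences and their specializations}

\subsection{Lagrangian maps}
Cohomology has complex coefficients, unless otherwise indicated, and pullbacks by projections are omitted from the
notation. We consider smooth projective varieties $P$ of pure even dimension, possibly disconnected,
endowed with a holomorphic $2$-form $\sigma_P$, possibly degenerate. A product is endowed with the sum of the forms.
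A subvariety is {\em Lagrangian} if it has half the dimension and the form vanishes on its smooth locus.
The form then vanishes on every smaller subvariety $Z'\subset Z$ of a Lagrangian $Z$,
since $Z'$ is dominated by a subvariety of a resolution of $Z$.

An effective cycle $Z$ of half the dimension $d$ has Lagrangian components, if and only if
\begin{equation}
\label{eq-criterion}
[Z]\cup\sigma_P=0.
\end{equation}
Indeed, given a K\"ahler class $\kappa$, the integral of $\sigma_P\bar{\sigma}_P\kappa^{d-2}$ over each component is
non-negative, and it is zero only if $\sigma_P$ vanishes on that component.

\begin{defi}
A linear map $H^*(P)\rightarrow H^*(Q)$ is {\em Lagrangian} if it is induced by a complex linear combination of
subvarieties of $P\times Q$, which are Lagrangian with respect to $\sigma_P-\sigma_Q$.
Given $\alpha\in H^*(P)$ and $\beta\in H^*(Q)$, we write $\alpha\yields\beta$ if some Lagrangian map sends
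$\alpha$ to $\beta$.
\end{defi}

Let $W$ be the operator which acts on $H^{p,q}$ by $(p-q)/2$. Lagrangian maps commute with $W$.

\begin{lem}
\label{lem-calculus}
\begin{enumerate}
\item
Tensor products and compositions of Lagrangian maps are Lagrangian.
\item
\label{lem-item-cancel}
Assume that $M$ has no odd cohomology, $\epsilon\in H^*(M)$ is non-zero, and there is a Lagrangian projection $\pi$
of $H^*(M)$ onto $\CC\epsilon$. If $\alpha\otimes\epsilon\yields\beta\otimes\epsilon$, then $\alpha\yields\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement for tensor products is clear. Let $Z\subset P\times M\times M$ be Lagrangian with respect to
$\sigma_P+\sigma_1-\sigma_2$, where $\sigma_1$ and $\sigma_2$ are the two pullbacks of $\sigma_M$.
The intersection product of $Z$ with $P\times\Delta_M$ is represented by a cycle of dimension $\dim(P)/2$
supported on $Z\cap(P\times\Delta_M)$. The form $\sigma_P$ vanishes on each of its components.
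Its push-forward to $P$ is thus a combination of Lagrangian subvarieties.
Compositions and partial traces are both given by this operation. In part (\ref{lem-item-cancel}), let $F$ be a
Lagrangian map with $F(\alpha\otimes\epsilon)=\beta\otimes\epsilon$. The partial trace of $F\circ(1\otimes\pi)$
over $H^*(M)$ sends $\alpha$ to $\beta$.
\end{proof}

\subsection{Marked manifolds}
A vector $x$ is {\em positive} if $x^2>0$. Given a sublattice $V\subset\Lambda$, set
\[
\Omega_V:=\{\CC\sigma\in\PP(V_\CC) \ : \ \sigma^2=0, \ (\sigma,\bar{\sigma})>0\}.
\]
For a period $\ell=\CC\sigma$, set $N_\ell:=\Lambda\cap\sigma^\perp$.
Fix a continuous choice of orientation of the positive definite four-dimensional subspaces of $\Lambda_\RR$.

Let $x\in\Lambda$ be primitive and positive. An {\em $x$-marked manifold} is a manifold $M$ of $K3^{[n_x]}$-type
with an isometry $\theta:x^\perp\rightarrow H^2(M,\ZZ)$ satisfying two requirements.
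The embedding $\theta^{-1}$ belongs to Markman's orbit, and the vectors
$x,\theta^{-1}(\kappa),{\rm Re}(\sigma),{\rm Im}(\sigma)$ are positively oriented, where $\kappa$ is a K\"ahler
class and $\theta(\sigma)$ spans $H^{2,0}(M)$. Its {\em period} is $\CC\sigma$.
If $\theta$ satisfies only the first requirement, then $-\theta$ satisfies both.
The $x$-marked manifolds form a single connected component of the moduli space of marked pairs
\cite[Theorem 9.8]{Ma-survey}. We use the following known facts.

\begin{thm}
\label{thm-torelli}
\begin{enumerate}
\item
\cite{Hu-basic} Every point of $\Omega_{x^\perp}$ is the period of an $x$-marked manifold.
\item
\cite{Ve-Torelli}, \cite[Theorem 1.3]{Ma-survey}
Two $x$-marked manifolds $(M_1,\theta_1)$ and $(M_2,\theta_2)$ with the same period are isomorphic as marked
manifolds, if $\theta_2\theta_1^{-1}$ maps some K\"ahler class to a K\"ahler class.
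\item
\cite{Hu-cone,Bo} If $\Pic(M)$ has no class of negative square, then the K\"ahler cone of $M$ is its positive cone.
\item
\label{thm-item-LLV}
\cite{LL,Ve-coh} The Lefschetz operators and their duals generate a Lie algebra containing $\so(H^2(M,\RR))$.
The latter acts on $H^*(M)$ by derivations, and its complexification contains $W$.
If $\alpha\in H^2(M)$ is isotropic, then $\alpha^{n_x+1}=0$.
\end{enumerate}
\end{thm}

Let $V\subset\Lambda$ be a sublattice of rank at least $22$, orthogonal to primitive positive vectors
$x_1,\dots,x_r$. Let $(M_i,\theta_i)$ be $x_i$-marked manifolds with a common period $\ell\in\Omega_V$.
By the local Torelli theorem they extend to families of marked manifolds $M_{i,\ell'}$ over a small ball
$U\subset\Omega_V$ centered at $\ell$. We identify the cohomology of the fibers by parallel transport.
Fix signs $c_i=\pm1$, and endow $P_{\ell'}:=\prod_iM_{i,\ell'}$ with the form $\sum c_i\theta_i(\sigma')$,
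where $\ell'=\CC\sigma'$. The definition of a Lagrangian subvariety and the criterion (\ref{eq-criterion})
apply to these K\"ahler manifolds as well.

\begin{lem}
\label{lem-specialization}
Let $\ell'\in U$ be very general and let $Z$ be an effective Lagrangian cycle on $P_{\ell'}$.
Then $[Z]$ is the class of an effective Lagrangian cycle on every fiber over $U$, and
$[Z]\cup\sum c_i\theta_i(t)=0$, for all $t\in V_\CC$.
\end{lem}

\begin{proof}
The relative cycle space has countably many irreducible components. Each is proper over $U$, since the fibers carry
a continuous family of K\"ahler metrics \cite{Fu}. A component whose image contains the very general point $\ell'$
thus surjects onto $U$. Similarly, for each integral class $\gamma$ the equation
$\gamma\cup\sum c_i\theta_i(\sigma')=0$ defines a closed analytic subset of $U$, which is all of $U$ if it
contains $\ell'$. Now use (\ref{eq-criterion}) and the fact that the lines in $U$ span $V_\CC$.
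\end{proof}

\section{Extension correspondences exist for every period}
\label{sec-extensions}

A pair of vectors $a,b\in\Lambda$ is an {\em acute basis} if it is a basis of a primitive positive definite
sublattice $\Pi$ of rank $2$, and $m:=(a,b)$ is positive. Fix such a pair and set $u:=a+b$ and $T:=\Pi^\perp$. Note that
\[
n_u=n_a+n_b+m-1.
\]
Let $(M_x,\theta_x)$, $x\in\{a,b,u\}$, be $x$-marked manifolds with a common period $\ell\in\Omega_T$, and let
$U\subset\Omega_T$ be as above. We write $t_x:=\theta_x(t)$, for $t\in T_\CC$.
Let $\omega_x\in\Pi_\RR$ be the unit vector orthogonal to $x$, which $\theta_x$ maps to the positive cone.
We denote its image by $\omega_x$ as well. The three bases $\{x,\omega_x\}$ define the same orientation of $\Pi_\RR$.

\begin{prop}
\label{prop-extensions}
For all $\ell'$ in a non-empty open subset $U'$ of $U$, there is an effective cycle on
$M_{a,\ell'}\times M_{b,\ell'}\times M_{u,\ell'}$, Lagrangian with respect to $\sigma'_a+\sigma'_b-\sigma'_u$,
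whose support surjects onto $M_{a,\ell'}\times M_{b,\ell'}$.
\end{prop}

We recall first what is needed about a projective $K3$ surface $S$ twisted by a rational $B$-field $\beta$.
Its Mukai lattice $\widetilde{H}(S,\beta)$ is $H^*(S,\ZZ)$ with the period $e^\beta\sigma_S$.
Consider the vectors $\Theta$ in the complexified algebraic Mukai lattice, whose real and imaginary parts span a
positive definite plane. They form two connected components, distinguished by the orientation of that plane.
If $\Theta$ lies in the component of $e^{\beta+iH}$, $H$ ample, and is not orthogonal to any algebraic vector of square
$-2$, then $Z:=(\Theta,\bullet)$ is the central charge of a stability condition $\tau$ in the distinguished component
\cite{Br,HMS}. The Mukai vector of a stable object has square at least $-2$.

\begin{thm}
\label{thm-BM}
\cite{Yo,BM1,BM2}
Let $x$ be a primitive positive algebraic vector, such that all $\tau$-semistable objects of class $x$ are stable.
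Then their moduli space $M_\tau(x)$ is a projective manifold of $K3^{[n_x]}$-type, and the Mukai homomorphism
$\theta:x^\perp\rightarrow H^2(M_\tau(x),\ZZ)$ is a Hodge isometry. The class $\theta(\omega)$ is ample,
where $(\omega,\bullet)={\rm Im}(-Z(\bullet)/Z(x))$.
\end{thm}

The inverse of $\theta$ belongs to Markman's orbit, since $\theta$ is compatible with the deformations and
Fourier-Mukai transforms which relate $M_\tau(x)$ to a Hilbert scheme; see
\cite[Sec. 9]{Ma-survey} and \cite[Sec. 4]{Hu-cubic}.
A family $\E$ of objects of class $x$ over a smooth variety $Q$ defines a linear map
$\mu_\E:\widetilde{H}(S,\beta)_\CC\rightarrow H^2(Q)$, by pairing with the K\"unneth component of the Mukai vector of
$\E$ in $H^2(Q)\otimes H^*(S)$. It is additive in exact triangles and satisfies
\begin{equation}
\label{eq-mu}
\mu_{\E\otimes L}(z)=\mu_\E(z)+(z,x)c_1(L),
\end{equation}
for a line bundle $L$ on $Q$. If the objects are stable, then $\mu_\E$ restricts to $x^\perp$ as the pullback of $\theta$.

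\medskip
\noindent
{\bf Proof of Proposition \ref{prop-extensions}.}
The classes $\omega_x$ are ample at points $\ell'$ with $N_{\ell'}=\Pi$. Let $U'$ be a ball around such a point, over
which they remain ample. We construct the cycle, with a uniform bound on its degree, for a dense set of periods in $U'$.
The proposition then follows from Bishop's compactness theorem, as both (\ref{eq-criterion}) and the surjectivity pass
to the limit.

\underline{Step 1:} (The dense set.) Set $C:=\sqrt{a^2}+\sqrt{b^2}$. Consider the periods $\ell'\in U'$ with the
following two properties.
\begin{enumerate}
\item[(i)]
$N_{\ell'}$ contains a non-zero isotropic vector.
\item[(ii)]
If $z\in N_{\ell'}$, $z^2\geq-2$, and the projection of $z$ to $\Pi_\RR$ has length at most $C$, then $z\in\Pi$.
\end{enumerate}
The lattice $T$ has signature $(2,20)$, so it is isotropic, and rational points are dense in the real quadric
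$\{t\in T_\RR:t^2=-a^2\}$. Every period in $\Omega_T$ is orthogonal to a real point of this quadric. Hence, periods
orthogonal to a rational point $t$ are dense. They satisfy (i), as $a+t$ is isotropic.
If $z$ violates (ii), then its projection to $T^*$ is a non-zero vector of square at least $-2-C^2$, which lies in the
negative definite orthogonal complement of $\ell'$ in $T_\RR$. So (ii) fails only along a locally finite union of
hypersurfaces. We conclude that our set is dense. Fix a period $\ell'=\CC\sigma'$ in it.

\underline{Step 2:} (The moduli spaces.) Identify $\Lambda$ with the cohomology of a $K3$ surface, so that $(0,0,1)$
belongs to $N_{\ell'}$. As $N_{\ell'}$ is non-degenerate, it contains a vector $(r,r\beta,s)$ with $r\neq 0$.
Then $\sigma'=e^\beta\sigma_S$, where $\sigma_S$ is the period of a $K3$ surface $S$. The surface is projective,
since $N_{\ell'}$ contains $\Pi$. Choose $\Theta\in\Pi_\CC$, such that $Z=(\Theta,\bullet)$ restricts to an isometry from
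$\Pi_\RR$ onto $\CC$ and ${\rm Im}(Z(b)/Z(a))>0$. Changing the sign on $H^2(S)$ is a Hodge isometry from
$\widetilde{H}(S,\beta)$ to $\widetilde{H}(S,-\beta)$, which interchanges the two components mentioned above.
We may thus assume that $\Theta$ lies in the distinguished one. By (ii) we get a stability condition $\tau$,
and every stable object with $|Z|\leq C$ has its class in $\Pi$.

The vectors $a$, $b$, $u$ are primitive in $\Pi$ and have length at most $C$. Semistable objects in these classes are
therefore stable, and Theorem \ref{thm-BM} applies. The ample class it provides on $M_\tau(x)$ is, up to a positive
factor, the rotation of $x$ by a right angle, in a direction independent of $x$. Hence, the three moduli spaces are
marked in our sense, possibly after changing the sign of all three Mukai homomorphisms. They are then isomorphic to the
marked manifolds $M_{x,\ell'}$, by Theorem \ref{thm-torelli}. The common sign does not affect the statement,
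and we suppress it.

\underline{Step 3:} (Stability of extensions.) Let $A$ and $B$ be stable objects of classes $a$ and $b$, with phases
$\phi_a<\phi_b<\phi_a+1$. Then $\Ext^i(B,A)=0$, for $i\not\in\{1,2\}$, by Serre duality. So
$\dim\Ext^1(B,A)\geq m$. Let $A\rightarrow F\rightarrow B$ be a non-split extension. We claim that $F$ is stable.
The stable factors of its Harder-Narasimhan factors have phases in $[\phi_a,\phi_b]$. Their central charges are thus of
the form $sZ(a)+tZ(b)$, with $0\leq s,t\leq 1$, and their classes belong to $\{a,b,u\}$. If $F$ is not stable, then
its first Harder-Narasimhan factor is a stable object $B'$ of class $b$. We have $\Hom(B',A)=0$, so the composition
$B'\rightarrow F\rightarrow B$ is an isomorphism. This splits the extension, a contradiction.

\underline{Step 4:} (The Lagrangian subvariety.) Let $m'\geq m$ be the minimal value of $\dim\Ext^1(B,A)$.
Let $R$ be the closure of the set of triples $(A,B,F)$ for which the minimum is attained. Choose a smooth connected
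variety, mapping dominantly and quasi-finitely to the locus of such pairs $(A,B)$, over which universal families $\A$
and $\B$ exist. Let $\V$ be the bundle with fibers $\Ext^1(B,A)$, let $\PP(\V)$ be its bundle of lines, and set
$\zeta:=c_1({\mathcal O}(1))$. The universal extension of $\B(-1)$ by $\A$ defines a morphism
$g:\PP(\V)\rightarrow M_\tau(u)$. Equation (\ref{eq-mu}) yields
\begin{equation}
\label{eq-pullback}
g^*\theta_u(z)=\mu_\A(z)+\mu_\B(z)-(z,b)\zeta,\qquad z\in u^\perp.
\end{equation}
The number $s:=(\omega_u,a)=-(\omega_u,b)$ is positive, since $a$ has smaller phase than $u$. So $g$ is finite on the
fibers of $\PP(\V)$, and $R$ is irreducible of dimension $D+m'-1$, where $D:=2n_a+2n_b$.
Taking $z=\sigma'$, we see that the class of $\sigma'_a+\sigma'_b-\sigma'_u$ vanishes on $\PP(\V)$. A holomorphic form
on a smooth projective variety, whose class vanishes on a dense Zariski open subset, is zero. Hence, $R$ is isotropic,
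and $\dim(R)\leq n_a+n_b+n_u=D+m-1$. We conclude that $m'=m$ and $R$ is Lagrangian.

\underline{Step 5:} (The degree bound.) Fix an integral class $H$, which is a positive combination of $\omega_a$ and
$\omega_b$, and set $d_i:=\int_R\omega_u^iH^{D+m-1-i}$. Then $d_i=0$, for $i<m-1$, and
$0<d_{m-1}\leq s^{m-1}\int H^D$. The Khovanskii-Teissier inequalities \cite[Sec. 1.6]{La} give
\[
d_{m-1+j}\leq d_{m-1}(d_m/d_{m-1})^j,\qquad j\geq 1.
\]
It remains to bound $d_m/d_{m-1}$ independently of $\ell'$.

Let $Q\subset M_\tau(a)\times M_\tau(b)$ be a general complete intersection curve of divisors in a large multiple of
$H$. Universal families $\A$ and $\B$ exist over $Q$, as its Brauer group vanishes. We regard $\mu_\A$ and $\mu_\B$ as
taking numerical values. The relative $R\Hom(\B,\A)$ is a complex $K^1\rightarrow K^2$ of vector bundles over $Q$ with
torsion cokernel. Its degree is $\mu_\B(a)-\mu_\A(b)$, by Grothendieck-Riemann-Roch. Its kernel $\V$ is thus a
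subbundle of rank $m$ satisfying
\[
\deg(\V)\geq\mu_\A(b)-\mu_\B(a).
\]
Each fiber of $\V$ injects into the corresponding $\Ext^1(B,A)$. So $g$ is defined on the whole of $\PP(\V)$, by Step 3,
and (\ref{eq-pullback}) holds. Now $\int\zeta^m=-\deg(\V)$. We get
\[
\int_{\PP(\V)}g^*\omega_u^m \ \leq \ s^{m-1}\left[\mu_\A(m\omega_u-sb)+\mu_\B(m\omega_u+sa)\right].
\]
The vector $m\omega_u-sb$ is orthogonal to $a$, so it is a multiple of $\omega_a$. Similarly, $m\omega_u+sa$ is a
multiple of $\omega_b$. The bracket is therefore at most $c\int_QH$, with $c$ depending only on $a$, $b$, and $H$.
On the other hand, $\int_{\PP(\V)}g^*\omega_u^{m-1}H=s^{m-1}\int_QH$.
The inverse image of $Q$ in $R$ is irreducible, by Bertini's theorem, and $\PP(\V)$ maps onto it with finite fibers.
Hence, $d_m/d_{m-1}\leq c$.
\hfill$\Box$

\section{The extremal matrix coefficients are positive}
\label{sec-positivity}

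In sections \ref{sec-positivity} to \ref{sec-additivity} we fix a period $\ell=\CC\sigma$ and a primitive sublattice
$N\subset N_\ell$ of signature $(2,1)$. Let $\Prim$ be the set of primitive positive vectors in $N$.
For each $x\in\Prim$ choose an $x$-marked manifold $(M_x,\theta_x)$ of period $\ell$, and endow it with
$\sigma_x:=\theta_x(\sigma)$. The lattice $N\cap x^\perp$ has signature $(1,1)$. In particular, $M_x$ is projective
\cite{Hu-basic}.

The vectors of negative square in $N_\RR$ form two opposite cones $\pm{\mathcal C}$.
The positive cone of $M_x$ meets the plane $N_\RR\cap x^\perp$ in a sector bounded by two isotropic rays, one on the
boundary of ${\mathcal C}$ and one on that of $-{\mathcal C}$. Let $\eta_x^+$ and $\eta_x^-$ be classes in
$H^{1,1}(M_x,\RR)$ which generate these two rays, in this order. Set
\[
\xi^\pm_{x,i}:=\sigma_x^i(\eta_x^\pm)^{n_x-i},\quad 0\leq i\leq n_x,\qquad\qquad \epsilon_x:=\xi^+_{x,0}.
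\]
These classes are non-zero, by Fujiki's relation. Theorem \ref{thm-torelli} (\ref{thm-item-LLV}) implies that
\begin{equation}
\label{eq-nilpotent}
\bar{\sigma}_x^{\,p}(\eta_x^\pm)^q=0,\qquad\mbox{if} \ p+q>n_x.
\end{equation}
If $\Pi\subset N$ is a positive definite plane containing $x$, and $e\in{\mathcal C}$ is the vector of square $-1$
orthogonal to $\Pi$, then $\eta_x^\pm$ is a positive multiple of $\omega_x\pm e_x$.

Let $a,b\in\Prim$ be an acute basis and keep the notation of section \ref{sec-extensions}. Let $\ell'$ be a very general
point of $U'$, and let $R$ now denote the cohomology class of the cycle in Proposition \ref{prop-extensions}.
Lemma \ref{lem-specialization} shows that $R$ is of Hodge type over all of $U$, that it induces Lagrangian maps in both
directions between $H^*(M_a\times M_b)$ and $H^*(M_u)$, and that
\begin{equation}
\label{eq-relation}
R\cdot t_u=R\cdot(t_a+t_b),\qquad t\in T_\CC.
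\end{equation}

\begin{prop}
\label{prop-positivity}
Let $0\leq i\leq n_a$ and $0\leq j\leq n_b$.
\begin{enumerate}
\item
\label{prop-item-extremal}
$\int R\cdot\xi^\pm_{a,i}\,\xi^\pm_{b,j}\,\overline{\xi^\mp_{u,i+j}}>0$, for both choices of sign.
\item
\label{prop-item-ample}
If $n_b=2$ and $\kappa$ is an ample class on $M_b$, then
$\int R\cdot\xi^+_{a,i}\,\sigma_b\kappa\,\overline{\xi^-_{u,i+1}}>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{prop-item-extremal}) We treat the upper signs. The other case is obtained by replacing $e$ with $-e$.
We may assume that $\eta^\pm_x=\omega_x\pm e_x$. Substitute $\bar{\sigma}_a+\bar{\sigma}_b$ for $\bar{\sigma}_u$, using
(\ref{eq-relation}). Only the term $\bar{\sigma}_a^i\bar{\sigma}_b^j$ survives, by (\ref{eq-nilpotent}).
The integral is thus a positive multiple of
\begin{equation}
\label{eq-integral}
\int R\cdot(\sigma_a\bar{\sigma}_a)^i(\eta_a^+)^{n_a-i}\,(\sigma_b\bar{\sigma}_b)^j(\eta_b^+)^{n_b-j}\,(\eta_u^-)^{n_u-i-j}.
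\end{equation}
An additional factor $\eta_a^+$ or $\eta_b^+$ annihilates the product of the classes from $M_a$ and $M_b$,
again by (\ref{eq-nilpotent}). So we may replace $\eta_u^-$ by $\eta_u^-+\eta_a^++\eta_b^+$. Applying
(\ref{eq-relation}) to $t=e$, we may replace the latter by $\omega_a+\omega_b+\omega_u$.

We move next to the period $\ell'$, where all these classes become nef. The Lie algebra $\so(T)$ acts diagonally on the
cohomology of $M_a\times M_b\times M_u$. The class $R$ is annihilated by the operator $W$ of each period $\CC\sigma''$ in
$U$. That operator is proportional to $\sigma''\wedge\bar{\sigma}''$, and these bivectors span
$\wedge^2T_\CC=\so(T_\CC)$. Hence, $R$ is invariant under the identity component of ${\rm Spin}(T_\RR)$.
This group acts by ring automorphisms, preserves the integral, fixes the $\omega_x$, and is transitive on the connected
component of $\Omega_T$ containing $U$. Apply an element which maps $\ell$ to $\ell'$. It carries the positive cone of
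$M_x$ onto that of $M_{x,\ell'}$, which is the K\"ahler cone, since $N_{\ell'}=\Pi$. We may thus assume that $R$ is
effective, its support surjects onto $M_a\times M_b$, the $\omega_x$ are K\"ahler, and the $\eta_x^\pm$ are limits of
K\"ahler classes.

The integral over $R$ of the product of $(\sigma_a\bar{\sigma}_a)^i(\sigma_b\bar{\sigma}_b)^j$ with nef classes is
non-negative. Expand $(\omega_a+\omega_b+\omega_u)^{n_u-i-j}$ and consider the term
$\omega_a^{n_a-i}\omega_b^{n_b-j}\omega_u^{m-1}$. Its contribution is a positive multiple of the product of the degree
of the general fiber of $R$ over $M_a\times M_b$ with
\[
\int_{M_a}(\sigma_a\bar{\sigma}_a)^i(\eta_a^+\omega_a)^{n_a-i}\cdot
\int_{M_b}(\sigma_b\bar{\sigma}_b)^j(\eta_b^+\omega_b)^{n_b-j}.
\]
These two integrals are positive, by Fujiki's relation.

(\ref{prop-item-ample}) Let $\kappa$ be any real $(1,1)$-class on $M_b$. Then $\bar{\sigma}_b^2\kappa=0$.
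The integral is therefore a fixed positive multiple of (\ref{eq-integral}), with $j=1$ and with $\kappa$ in place of
$\eta_b^+$. Passing to $\ell'$ as above, we see that this linear function of $\kappa$ is non-negative on the positive
cone. It does not vanish at $\eta_b^+$, by part (\ref{prop-item-extremal}). So it is positive on the positive cone.
\end{proof}

\section{The projections onto extremal classes are Lagrangian}
\label{sec-projections}

Given $x\in\Prim$, let $E\in\so(H^2(M_x,\RR))$ be the element which multiplies $\eta_x^\pm$ by $\pm1$ and vanishes on
their orthogonal complement. It acts semisimply on $H^*(M_x)$ and commutes with $W$.
For $0\leq i\leq n_x$, let $\pi_{x,i}$ be the projection onto the eigenspace of $E$ with eigenvalue $n_x-i$, along the
other eigenspaces. As $E$ is a derivation which vanishes on the top cohomology, we have
\begin{equation}
\label{eq-adjoint}
\int\pi_{x,i}(\gamma)\,\overline{\xi^-_{x,i}}=\int\gamma\,\overline{\xi^-_{x,i}},\qquad\gamma\in H^*(M_x).
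\end{equation}

\begin{prop}
\label{prop-projections}
\begin{enumerate}
\item
\label{prop-item-weights}
The image of $\pi_{x,0}$ is $\CC\epsilon_x$. If $W\gamma=i\gamma$, for an integer $0\leq i\leq n_x$, then
$\pi_{x,i}(\gamma)$ is a multiple of $\xi^+_{x,i}$.
\item
\label{prop-item-Lagrangian}
The projection $\pi_{x,i}$ is Lagrangian, if $i=0$ or if $N\cap x^\perp$ is anisotropic.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{prop-item-weights}) The character of the cohomology of a manifold of $K3^{[n]}$-type, as a representation of its
Looijenga-Lunts-Verbitsky algebra $\so(4,21)$, is the coefficient of $q^n$ in
\[
\prod_{k\geq 1}\prod_{l=0}^{11}\frac{1}{(1-t_lq^k)(1-t_l^{-1}q^k)}
\]
\cite[Theorem 1.1]{GKLR}. We may choose the Cartan subalgebra so that the exponents of $t_1$ and $t_2$ are the
eigenvalues $s$ of $W$ and $r$ of $E$. Then $|s|+|r|\leq n$, and each pair $(s,r)$ with $|s|+|r|=n$ occurs exactly once.
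The class $\xi^+_{x,i}$ has eigenvalues $(i,n_x-i)$. Both statements follow.

(\ref{prop-item-Lagrangian}) Assume first that $N\cap x^\perp$ is anisotropic. The theory of Pell's equation provides an
isometry $\varphi$ of this lattice, which multiplies $\eta_x^\pm$ by $\lambda^{\pm1}$, with $\lambda>1$. Replacing it by a
power, we may extend $\varphi$ to $\Lambda$ by the identity on the orthogonal complement. Then $(M_x,\theta_x)$ and
$(M_x,\theta_x\varphi)$ are $x$-marked manifolds with the same period. Their deformations to a very general nearby
point of $\Omega_{x^\perp}$ are isomorphic, by Theorem \ref{thm-torelli}. Apply Lemma \ref{lem-specialization} to the
graph of the isomorphism. We get a Lagrangian ring automorphism $\Phi$ of $H^*(M_x)$, which acts on $H^2$ as $\varphi$.

The real ring automorphism $\Phi_0:=\lambda^{-E}\Phi$ is the identity on $H^2$. It commutes with all Lefschetz operators
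and their duals, hence with $E$ and $W$. Consequently, it preserves the positive definite Hodge-Riemann form of a
K\"ahler class, and it is semisimple with eigenvalues of absolute value $1$. The eigenspace of $E$ with eigenvalue $r$ is
thus the sum of the eigenspaces of $\Phi$ with eigenvalues of absolute value $\lambda^r$.
So $\pi_{x,i}$ is a polynomial in $\Phi$.

Assume next that $N\cap x^\perp$ is isotropic. We may take each $\eta\in\{\eta_x^+,\eta_x^-\}$ to be integral and
primitive. Deform $M_x$ to a very general nearby period orthogonal to $x$ and $\eta$. The Picard group is then generated by
$\eta$, so $\eta$ is nef. It is therefore the pullback of the hyperplane class by a Lagrangian fibration over
$\PP^{n_x}$ \cite[Theorem 1.3]{Ma-fibrations}. Lemma \ref{lem-specialization} shows that $\xi^+_{x,0}$ and
$\xi^-_{x,0}$ are classes of Lagrangian cycles on $M_x$. Their exterior product induces a non-zero multiple of $\pi_{x,0}$.
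\end{proof}

In particular, Lemma \ref{lem-calculus} (\ref{lem-item-cancel}) applies to $\epsilon_x$, for every $x\in\Prim$.

\begin{cor}
\label{cor-moves}
Let $a,b\in\Prim$ be an acute basis and set $u:=a+b$.
\begin{enumerate}
\item
\label{move-zero}
$\epsilon_a\otimes\epsilon_b\yields\epsilon_u$ and $\epsilon_u\yields\epsilon_a\otimes\epsilon_b$.
\item
\label{move-up}
If $b^2=2$, $\kappa$ is ample on $M_b$, and $N\cap u^\perp$ is anisotropic, then
$\xi^+_{a,i}\otimes\sigma_b\kappa\yields\xi^+_{u,i+1}$, for $0\leq i\leq n_a$.
\item
\label{move-down}
$\xi^+_{u,n_b}\yields\epsilon_a\otimes\sigma_b^{n_b}$.
\end{enumerate}
\end{cor}

\begin{proof}
For each of the four relations, apply the map induced by $R$ and then the Lagrangian projection $\pi_{u,0}$,
$\pi_{a,0}\otimes\pi_{b,0}$, $\pi_{u,i+1}$, or $\pi_{a,0}\otimes 1$, respectively. All these maps commute with $W$.
The result is thus a multiple of the right hand side, by Proposition \ref{prop-projections} (\ref{prop-item-weights}).
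In the last case we use also that $\sigma_b^{n_b}$ spans the eigenspace of $W$ in $H^*(M_b)$ with eigenvalue $n_b$.
The multiple is non-zero, by (\ref{eq-adjoint}) and by the inequalities of Proposition \ref{prop-positivity} or their
complex conjugates.
\end{proof}

\section{The extremal classes depend additively on the vector}
\label{sec-additivity}

Declare two finite lists $(x_i)$ and $(x'_j)$ of elements of $\Prim$ to be equivalent if
$\otimes_i\epsilon_{x_i}\yields\otimes_j\epsilon_{x'_j}$ and $\otimes_j\epsilon_{x'_j}\yields\otimes_i\epsilon_{x_i}$.
The empty list corresponds to the class $1$ on a point. The equivalence classes form a commutative monoid with
cancellation, by Lemma \ref{lem-calculus}. It therefore embeds in an abelian group.
Let $f(x)$ be the class of $x\in\Prim$ in this group. Extend $f$ to all positive vectors of $N$ by $f(kx):=kf(x)$, $k>0$.

\begin{lem}
\label{lem-transversal}
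Let $x_1,\dots,x_r$ be positive vectors contained in a two-dimensional subspace of $N_\RR$. The vectors $w$, which span
a positive definite plane with each $x_i$, form a non-empty open cone.
\end{lem}

\begin{proof}
If the subspace is positive definite, take a general $w$ in it. If it has signature $(1,1)$, take $w$ orthogonal to it.
Otherwise, it is the orthogonal complement of an isotropic vector $z$. Choose $z'$ with $(z,z')>0$ and take $w=z'+tz$,
$t\gg0$. The pairings $(w,x_i)$ are independent of $t$, while $w^2$ tends to infinity.
\end{proof}

\begin{prop}
\label{prop-additive}
If $x_1,\dots,x_r\in N$ are positive and $\sum x_i=0$, then $\sum f(x_i)=0$.
\end{prop}

\begin{proof}
\underline{Step 1:} We show that $f$ is a homomorphism on each primitive positive definite plane $\Pi\subset N$, where we
set $f(0):=0$. Let $a,b\in\Pi$ be linearly independent, and assume that $a$, $b$, and $u:=a+b$ are primitive. Write
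$N=\Pi\oplus\ZZ z$ as groups. Choose $w_0\in\Pi$, which pairs positively with $a$ and $b$ and is not proportional to
$a$, $b$, or $u$. Set $w:=z+tw_0$, with $t$ a large integer. Then $\{w,a\}$, $\{w+a,b\}$, and $\{w,u\}$ are acute bases.
Corollary \ref{cor-moves} (\ref{move-zero}) gives
\[
f(w)+f(a)+f(b)=f(w+u)=f(w)+f(u).
\]
So $f(u)=f(a)+f(b)$. Applying this also to the pair $\{u,-b\}$ we get $f(-b)=-f(b)$. The claim now follows from the
Euclidean algorithm.

\underline{Step 2:} Assume that $a$, $b$, and $a+b$ are positive vectors of $N$. Choose $w_0\in N$ in the cone provided
by Lemma \ref{lem-transversal} for these three vectors, and let $w$ be a large multiple of $w_0$. Each of the pairs
$\{w,a\}$, $\{w+a,b\}$, and $\{w,a+b\}$ spans a positive definite plane. Step 1 yields $f(a+b)=f(a)+f(b)$.

\underline{Step 3:} Let $w$ be a large multiple of a positive vector. All the partial sums $w+x_1+\cdots+x_j$ are
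positive. Hence, $f(w)=f(w)+\sum f(x_i)$, by Step 2.
\end{proof}

The next lemma rests on two known results.

\begin{thm}
\label{thm-inputs}
\begin{enumerate}
\item
\label{thm-item-CMP}
\cite{CMP} Every projective manifold of $K3^{[2]}$-type contains an ample effective divisor with uniruled components.
\item
\label{thm-item-FMOS}
\cite{FMOS} A manifold of $K3^{[n]}$-type with an ample class of square $2$ has an anti-symplectic involution, and the
number of connected components of its fixed locus is the divisibility of that class. In particular, the fixed locus is
a non-empty Lagrangian submanifold.
\end{enumerate}
\end{thm}

Let $Y$ be as in part (\ref{thm-item-CMP}) and let $D$ be a component of the divisor. There is a smooth projective
surface $B_D$ and a dominant rational map $B_D\times\PP^1\dashrightarrow D$. The form $\sigma_Y$ pulls back to the
pullback of a $2$-form $\sigma_D$ on $B_D$. The inverse image of a general ample curve in $B_D$ thus maps onto a Lagrangian
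surface in $Y$. Furthermore, the closure of the image of $B_D\times\PP^1$ in $B_D\times Y$ induces a Lagrangian map,
which sends $\sigma_D$ to a positive multiple of $\sigma_Y[D]$. Let $(B,\sigma_B)$ be the disjoint union of the
$(B_D,\sigma_D)$, and let $\kappa$ be the class of the ample divisor. We get
\begin{equation}
\label{eq-surface}
\sigma_B\yields\sigma_Y\kappa.
\end{equation}

\begin{lem}
\label{lem-vanishing}
Let $y\in N$ have square $2$. Then $f(y)=0$, and $f(h)=0$ for every positive vector $h\in N\cap y^\perp$.
\end{lem}

\begin{proof}
We may assume that $h$ is primitive. Let $\Pi$ be the primitive plane containing $y$ and $h$, and let $x$ be either of
these two vectors. Deform $M_x$ to a very general nearby period orthogonal to $\Pi$. The Picard group becomes
$\Pi\cap x^\perp$ and $\omega_x$ becomes ample. If $x=y$, we get a projective manifold of $K3^{[2]}$-type. If $x=h$, then one
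of the classes $\pm\theta_h(y)$ is ample of square $2$. In both cases the deformed manifold contains a Lagrangian
subvariety $L$, by Theorem \ref{thm-inputs}. Lemma \ref{lem-specialization} shows that $[L]$ is the class of a
Lagrangian cycle on $M_x$ and that $[L]\cdot e_x=0$. Hence,
\[
\int[L](\omega_x\pm e_x)^{n_x}=\int[L]\,\omega_x^{n_x}>0.
\]
Integration against $[L]$ shows that $\epsilon_x\yields 1$. The class $\pi_{x,0}[L]$ is a non-zero multiple of
$\epsilon_x$, by (\ref{eq-adjoint}), and so $1\yields\epsilon_x$.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and of its corollary}
\label{sec-proof}

Let $\ell$ be the period of $X$ and let $y$ be as in Condition \ref{cond}. Replacing $v$ by $-v$, if necessary, we may
assume that $X$ is $v$-marked. As $\rho\geq 2$, there is a plane in $\NS(X)_\QQ$ containing both an ample class and
the orthogonal projection of $y$. Together with $v$ it spans a subspace of signature $(2,1)$. Let $N$ be its
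intersection with $\Lambda$. Then $N$ contains $v$ and $y$. We apply the preceding sections with $M_v:=X$.

\begin{lem}
\label{lem-w}
Possibly after replacing $y$ by $-y$, there exists $w\in\Prim$ with the following properties, where $u_j:=w+jy$ and
$w':=u_n-v$.
\begin{enumerate}
\item
The pairs $\{u_j,y\}$, $0\leq j<n$, and $\{w',v\}$ are acute bases.
\item
The lattices $N\cap u_j^\perp$, $1\leq j\leq n$, are anisotropic.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=N'\oplus\ZZ z$ as groups, where $N'$ contains $v$ and $y$. Choose $w_0\in N$, which spans a positive definite
plane with each of $v$ and $y$, using Lemma \ref{lem-transversal}. A general choice, followed by changes of the signs of
$w_0$ and $y$, ensures the following. The pairings $(w_0,v)$ and $(w_0,y)$ are positive, the determinants
$\det(y,z,w_0)$ and $\det(v,z+ny,w_0)$ are non-zero, and the Gram determinant of $\{z+jy,w_0\}$ is non-zero, for
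$1\leq j\leq n$.

Set $w:=z+tw_0$, where $t$ is a large common multiple of the first two determinants. A prime which divides the image of
$w$ in $N/\ZZ y$ divides $\det(y,z,w_0)$, hence also $t$. It then divides the image of $z$, which is impossible.
So the image of $w$ is primitive. The image of $u_n$ in $N/\ZZ v$ is primitive for the same reason.
The first property follows, as the remaining inequalities hold for large $t$.

The lattice $N\cap u_j^\perp$ is isotropic, if and only if $-\det(N)u_j^2$ is a square. The latter is a quadratic polynomial
in $t$ with non-zero discriminant. Hilbert's irreducibility theorem provides arbitrarily large $t$ in our arithmetic
progression, for which none of these $n$ values is a square.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm-main}.}
Let $w$ be as in Lemma \ref{lem-w}, and let $B$ be the surface associated in (\ref{eq-surface}) to $Y:=M_y$.
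Apply (\ref{eq-surface}) and Corollary \ref{cor-moves} (\ref{move-up}) $n$ times, and then apply
Corollary \ref{cor-moves} (\ref{move-down}) to the decomposition $u_n=w'+v$. We get
\begin{equation}
\label{eq-chain}
\epsilon_w\otimes\sigma_B^{\otimes n}
\ \yields \ \xi^+_{u_1,1}\otimes\sigma_B^{\otimes(n-1)}
\ \yields \ \cdots \ \yields \ \xi^+_{u_n,n}
\ \yields \ \epsilon_{w'}\otimes\sigma_X^n.
\end{equation}

The pairing $(y,v)$ is even, so $v=ky+h$, with $k\in\ZZ$ and $h\in N\cap y^\perp$. The lattice $N\cap y^\perp$ is
indefinite, so $h$ is the sum of two of its positive vectors. The difference $w'-w=(n-k)y-h$ is thus a sum of positive
vectors on which $f$ vanishes, by Lemma \ref{lem-vanishing}. Proposition \ref{prop-additive} yields $f(w')=f(w)$.
In particular, $\epsilon_{w'}\yields\epsilon_w$. Combine this with (\ref{eq-chain}) and cancel $\epsilon_w$, using
Lemma \ref{lem-calculus} (\ref{lem-item-cancel}). We obtain
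\[
\sigma_B^{\otimes n} \ \yields \ \sigma_X^n.
\]

Hence, there are connected components $(B_i,\sigma_i)$ of $(B,\sigma_B)$, $1\leq i\leq n$, and an irreducible
$2n$-dimensional subvariety $\Gamma_0$ of $B_1\times\cdots\times B_n\times X$, on which
$\sigma_1+\cdots+\sigma_n=\sigma_X$, and such that
\[
\int_{\Gamma_0}\sigma_1\cdots\sigma_n\,\bar{\sigma}_X^n\neq 0.
\]
Neither of the top degree forms $\sigma_1\cdots\sigma_n$ and $\sigma_X^n$ vanishes on $\Gamma_0$. So both projections are
surjective and generically finite. A resolution of $\Gamma_0$ is a surface decomposition of $X$.
\hfill$\Box$

\medskip
\noindent
{\bf Proof of Corollary \ref{cor-main}.}
Every vector of $L:=\ZZ v\oplus\NS(X)$ has even pairing with $v$. It thus suffices to show that $L$ represents $2$.
This is the hypothesis of part (\ref{cor-item-class}). In part (\ref{cor-item-disc}) the lattice $L$ is even and
indefinite of rank $\rho+1$, and its discriminant group has a set of $\rho-1$ generators. So $L\otimes\ZZ_p$ has an even
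unimodular orthogonal summand of rank $2$, for every prime $p$. Such a summand represents $2$. It follows that some
lattice in the genus of $L$ represents $2$ \cite[Ch. 9]{Ca}. The genus consists of a single class
\cite[Cor. 1.13.3]{Ni}.
\hfill$\Box$

\end{document}
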